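# Optimal degree thresholds for spanning expansion hypertrees, loose trees and loose Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao, Sanhueza-Matamala, Sun, Wang and Zhou proved that relative minimum $d$-degree above $\max\{1/2,\delta^{\rm LHC}_{k,d}\}$ forces every spanning $k$-expansion of a bounded-degree tree. Here $\delta^{\rm LHC}_{k,d}$ is the loose Hamilton cycle threshold, which was unknown in general. We determine $\delta^{\rm LHC}_{k,d}$ for all $k\ge3$ and all $d$, and show that it is less than $1/2$. We prove that degree above $1/2$ suffices even for trees of unbounded degree, and for trees of linear degree when $d\ge 2$. We also prove the conjecture of Pehova and Petrova on arbitrary spanning loose trees.

## 1. Introduction

Throughout, $k\ge3$, $1\le d<k$ and $m=k-d$. An $n$-vertex $k$-graph has *relative $d$-degree at least $\delta$* if every $d$-set lies in at least $\delta\binom{n-d}{k-d}$ edges. A *loose tree* is a $k$-graph whose vertex–edge incidence graph is a tree. The *expansion* $T^{(k)}$ of a graph $T$ is obtained by adding $k-2$ new vertices to each edge. A *loose cycle* is the expansion of a cycle. We write $\Delta$ for maximum vertex degree and $\delta^{\rm LHC}_{k,d}$ for the asymptotic relative $d$-degree threshold for a spanning loose cycle. Put
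$$\mu_{k,d}=1-(1-1/k)^{k-d}.$$

### Previous results

**Expansion trees.** Rao, Sanhueza-Matamala, Sun, Wang and Zhou [1, Theorem 1.1] proved that relative $d$-degree $\max\{1/2,\delta^{\rm LHC}_{k,d}\}+\varepsilon$ forces every spanning $T^{(k)}$ with $\Delta(T)=O(1)$. They showed that $1/2$ is necessary. For $d=k-1$ they allowed $\Delta(T)\le cn/\log n$. They asked whether $\delta^{\rm LHC}_{k,d}\le1/2$ always holds [1, §12.2].

**Loose Hamilton cycles.** The threshold was known in the following cases (see [2] for references):

- $d=k-1$ (Kühn–Osthus; Keevash–Kühn–Mycroft–Osthus; Hàn–Schacht);
- $d=k-2$ (Buß–Hàn–Schacht; Bastos–Mota–Schacht–Schnitzer–Schulenburg);
- some further cases (Gan–Han–Sun–Wang; Han–Sun–Wang).

Lang and Sanhueza-Matamala [2] reduced the problem to fractional tilings. With the recent proof of Feige's conjecture [3, 4], this gives $\delta^{\rm LHC}_{k,d}\le\mu_{k,d}$. That bound exceeds $1/2$ whenever $d\le0.3k$.

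**Loose trees.** Pehova and Petrova [5, Conjecture 6.1] conjectured that all bounded-degree spanning loose trees appear at the perfect matching threshold. This threshold is now known to be $\max\{1/2,\mu_{k,d}\}$ (see [6]). The conjecture was known for $d=k-1$ [7] and $d=k-2$ [5, 8].

### New results

**Theorem 1.** For $k\geq 3$ and $\varepsilon>0$ there are $c>0$ and $n_0$ such that the following holds. Let $H$ be a $k$-graph on $n\ge n_0$ vertices with relative $d$-degree at least $1/2+\varepsilon$. Let $T$ be a tree with $|V(T^{(k)})|=n$. Then $T^{(k)}\subseteq H$ provided that either

- **(A)** $d\ge2$ and $\Delta(T)\le cn$; or
- **(B)** $d=1$, $\Delta(T)\le cn/\log n$, and every ball of radius two in $T$ has at most $cn$ vertices.

Case (B) includes all trees with $\Delta(T)=o(\sqrt n)$. The constant $1/2$ and the orders $n$ and $n/\log n$ are best possible (Section 6).

Put $p_1=\frac1{2(k-1)}$ and $p_j=\frac{j-1}{k-1}$ for $j\ge2$, and define
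$$\lambda_{k,d}=\max_{1\le j\le k-d}\ \Pr\big(\mathrm{Bin}(k-d,p_j)\ge j\big).$$

**Theorem 2.** For all $k\ge3$ and $1\le d<k$, we have $\delta^{\rm LHC}_{k,d}=\lambda_{k,d}<1/2$.

The term $j=1$ is the usual lower bound, but it is not always the largest term. For $d=1$ it tends to $1-e^{-1/2}$ as $k\to\infty$, while the term $j=\lceil k/2\rceil$ tends to $1/2$.

**Theorem 3.** For $k\ge 3$ and $\varepsilon>0$ there are $c>0$ and $n_0$ such that every $k$-graph on $n\ge n_0$ vertices with relative $d$-degree at least $\max\{1/2,\mu_{k,d}\}+\varepsilon$ contains every $n$-vertex loose tree of maximum degree at most $n^c$.

This proves the Pehova–Petrova conjecture for all $k\geq 3$ and all $d$, with polynomial instead of bounded degree.

### Quoted results

We use standard concentration inequalities, the weak hypergraph regularity lemma [9], a fact about binomial medians [10], and the following three results.

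Let $E_0,\dots,E_m$ be independent exponential variables of mean $1$. For $x\in[0,\infty)^m$ put
$$K(x)=\Pr\Big(\sum_{i=1}^m(x_i-1)E_i\le E_0\Big).$$
Let $X_1,\dots,X_m$ be independent nonnegative random variables with means at most $1$.

**(VT)** (Vlassis–Thomas [11, Theorem 1].) For all $\alpha\in[0,1]$, $\Pr(K(X_1,\dots,X_m)\le\alpha)\le\alpha$.

**(F)** (Fu–Han–Wang–Yan–Zhang–Zhou [3, Theorem 1.1].) $\Pr(X_1+\dots+X_m\ge k)\le\mu_{k,d}$.

**(LS)** (Lang–Sanhueza-Matamala [2, Corollary 2.7], with $\ell=1$ and the whole host graph as framework.) Suppose that, for each $\varepsilon>0$, every large $k$-graph $H$ of relative $d$-degree at least $\delta+\varepsilon$ is connected and has a perfect fractional loose cycle tiling. Then $\delta^{\rm LHC}_{k,d}\le\delta$. Such a tiling is a nonnegative weighting $\omega$ of the homomorphisms $\phi$ from loose cycles to $H$ with $\sum_\phi\omega(\phi)|\phi^{-1}(v)|=1$ for every vertex $v$.

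Theorem 1 uses (VT), Theorem 2 uses (VT) and (LS), and Theorem 3 uses (F).

Several ideas are borrowed. The passage from fractional tilings to tail bounds follows [12]. Combining (VT) with an upper bound on $K$ follows [3, 4], and our perturbation argument is in the spirit of Székely and Bakirov [13]. The absorbing switch is that of [1]. Creating absorbers by a random greedy embedding follows Kathapurkar and Montgomery [14].

## 2. A sharp tail inequality

Let $a=(\frac12,\frac12,1,\dots,1)\in\mathbb R^k$. For $z\in[0,\infty)^k$ put
$$\Lambda(z)=\min_{\pi\in S_k}\sum_j a_jz_{\pi(j)}.\tag{1}$$
This is the sum of all entries minus half the sum of the two largest.

**Theorem 4.** If $X_1,\dots,X_m$ are independent and nonnegative with means at most $1$, then
$$\Pr\big(\Lambda(X_1,\dots,X_m,0,\dots,0)\ge k-1\big)\le\lambda_{k,d}.$$

**Proof.** The function $K$ is continuous, symmetric and nonincreasing in each coordinate. By (VT), it suffices to prove $K\le\lambda_{k,d}$ on the simplex
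$$\Sigma=\Big\{x_1\ge\dots\ge x_m\ge0:\ \sum_{i=1}^m a_ix_i=k-1\Big\}.$$
The $j$th vertex of $\Sigma$ has $j$ coordinates equal to $1/p_j$ and the rest zero. At this vertex,
$$K=\Pr\Big(\frac{E_1+\dots+E_j}{E_0+\dots+E_m}\le p_j\Big)=\Pr(\mathrm{Bin}(m,p_j)\ge j),$$
because the ratio is distributed as the $j$th smallest of $m$ uniform points in $[0,1]$.

Suppose for a contradiction that the maximum of $K$ on $\Sigma$ is attained at a non-vertex $x$. Then $x$ has at least two distinct positive entries. Put $y_0=-1$ and $y_i=x_i-1$ for $i\geq 1$. Since $a_1+\dots+a_m<k-1$, we have $y_1>0$. Define
$$S=\sum_{i=0}^my_iE_i,\qquad \Phi(y_0,\dots,y_m)=\Pr(S\le0).$$
The density $f$ of $S$ is bounded, continuous, positive and log-concave on $\mathbb R$. Put
$$g(t)=\int_0^\infty f(-ts)e^{-s}\,ds,\qquad h=1/g.$$
Thus $g(t)$ is the density at $0$ of $S+tE$, where $E$ is a further independent exponential variable. Write $g[s,t]=(g(s)-g(t))/(s-t)$ and $g[t,t]=g'(t)$, and likewise for $h$.

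**Step 1: $h$ is convex and is not constant on any interval.**

Convexity is a case of the Busemann–Ball inequality [15], whose proof we recall. Let $\psi_t(s)=f(-ts)e^{-s}$ and $t=(t_0+t_1)/2$. For $\tau\in(0,1)$ and $i\in\{0,1\}$, define $s_i(\tau)$ by $\int_0^{s_i}\psi_{t_i}=\tau g(t_i)$. Put $s=2s_0s_1/(s_0+s_1)$ and $\theta_i=s/(2s_i)$, so that $\theta_0+\theta_1=1$. Log-concavity and the weighted AM–GM inequality give
$$\psi_t(s)\ge\prod_i\psi_{t_i}(s_i)^{\theta_i},\qquad s'=2\sum_i\theta_i^2s_i'\ge2\prod_i(\theta_is_i')^{\theta_i}.$$
Since $\psi_{t_i}(s_i)s_i'=g(t_i)$, it follows that
$$\psi_t(s)s'\ge2\prod_i(\theta_ig(t_i))^{\theta_i}\ge\frac2{h(t_0)+h(t_1)}.$$
Integrating over $\tau$ shows that the continuous function $h$ is midpoint convex, and hence convex.

On each of $(0,\infty)$ and $(-\infty,0)$, the function $|t|g(t)$ is a Laplace transform evaluated at $1/|t|$. So $g$ is analytic there and satisfies $0<g(t)\le1/|t|$. It therefore cannot be constant on an interval.

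**Step 2: identities.**

Write $\zeta=\mathrm i\xi$ and $\varphi_y=\prod_{i=0}^m(1-y_i\zeta)^{-1}$. Fourier inversion gives, for $y'$ near $y$,
$$g(t)=\frac1{2\pi}\int_{\mathbb R}\frac{\varphi_y}{1-t\zeta}\,d\xi,\qquad 
\Phi(y')-\Phi(y)=-\frac1{2\pi}\int_{\mathbb R}\frac{\varphi_{y'}-\varphi_y}{\zeta}\,d\xi.$$
As $y_0,y_1\ne0$, we have $\varphi_y=O(\xi^{-2})$ locally uniformly in $y$, and we may differentiate under the integral. We obtain
$$\partial_i\Phi=-g(y_i),\qquad \sum_{i=0}^my_ig(y_i)=0,\qquad\sum_{i=0}^mg(y_i)=mg(0).\tag{2}$$
The second identity holds because $\Phi$ is invariant under positive scaling. The third holds because the derivative of $\zeta\varphi_y$ integrates to zero.

If at least three of the $y_i$ are nonzero, then $\varphi_y=O(|\xi|^{-3})$. In that case $g$ is $C^1$, and $\Phi$ is $C^2$ near $y$ with Hessian form
$$Q(v)=-\sum_{i,j}v_iv_j\,g[y_i,y_j]-\sum_iv_i^2g'(y_i).\tag{3}$$
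Moreover,
$$g(t)+tg'(t)+\sum_{i=0}^my_i\,g[t,y_i]=0,\tag{4}$$
$$g'(t)+\sum_{i=0}^mg[t,y_i]=m\,g[t,0].\tag{5}$$
Identity (4) holds because the derivative of $\zeta\varphi_y/(1-t\zeta)$ integrates to zero. For (5), substitute $y_ig[t,y_i]=tg[t,y_i]+g(y_i)-g(t)$ into (4), use (2), and divide by $t$. The case $t=0$ follows by continuity.

**Step 3: first-order conditions.**

A *block* is a maximal set of indices on which $x_i$ takes the same positive value. The block values can be perturbed freely subject to $\sum a_ix_i=k-1$. By Lagrange multipliers there is $\kappa>0$ such that, on each block, $g(y_i)/\kappa$ is the average of the $a_i$ over that block. From now on, replace $g,h,Q$ by $g/\kappa,\kappa h,Q/\kappa$.

Let $r\le m-1$ be the number of indices $i\ge0$ with $y_i=-1$, and put $d'=d-1$. Summing over the blocks gives $\sum a_i=m-r$ and $\sum a_iy_i=r+d'$. So (2) yields
$$g(-1)=1+d'/r,\qquad g(0)=1+d'/m=(k-1)/m.$$
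In particular, $h(-1)\le h(0)\le1$. By Step 1, $h<h(0)$ on $(-1,0)$, and the one-sided derivatives of $h$ are positive on $[0,\infty)$.

On every block we have $h(y_i)\ge1$, strictly so if the block contains index $1$ or $2$. Hence $y_i\ge0$ on all blocks, and $y_1,y_2>0$. Thus (3)–(5) apply. Since $h$ is injective on $[0,\infty)$, at most one block is disjoint from $\{1,2\}$.

**Step 4: second-order conditions.**

Maximality gives $Q(v)\le0$ for every direction $v$ used below.

Suppose $y_1>y_2$, and let $B$ be the block containing $2$. Take $v_1=h(y_1)$, take $v_i=-h(y_2)/|B|$ on $B$, and take $v_i=0$ elsewhere. Then $\sum a_iv_i=0$. Using $-g[s,t]=g(s)g(t)h[s,t]$ and convexity, we get
$$Q(v)=2\big(h'(y_1)-h[y_1,y_2]\big)+(1+1/|B|)h'(y_2)>0,$$
a contradiction. So $y_1=y_2$, and there are exactly two blocks. Let their $y$-values be $q>u\ge0$.

Suppose the second block contains two indices. Increasing one coordinate and decreasing the other by the same small amount keeps $x$ in $\Sigma$, up to reordering. This direction has $Q=-2g'(u)>0$, again a contradiction.

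Hence the blocks have sizes $j\ge2$ and $1$. Put
$$J=j-1,\qquad\rho=1/(q-u),\qquad\gamma=h'(u)=-g'(u)>0.$$
Then $g(q)=J/j$ and $g(u)=1$. Also $J(q+1)+u+1=k-1$ and $r+d'=Jq+u$. The divided differences are
$$g[q,u]=-\frac\rho j,\qquad g[u,-1]=-\frac{d'}{r(u+1)},\qquad g[q,-1]=-\frac{r+jd'}{jr(q+1)}.$$
Identity (4) at $t=u$ gives
$$d'=u(u+1)(\rho+2\gamma)\ge u(u+1)\rho.\tag{6}$$
The sum of (4) and (5) at $t=u$, together with convexity, gives
$$(u+1)(\rho+2\gamma)=(k-1)h[0,u]\le(k-1)\gamma.$$
Therefore
$$J(q+1)\gamma\ge(u+1)\rho.\tag{7}$$
Identity (4) at $t=q$ gives
$$-j(j+1)q\,g'(q)=J-u\rho+\frac{Jq+u+Jd'}{q+1}.$$

Now let $v$ equal $-1$ on the first block, $J$ on the second, and $0$ elsewhere. Then $\sum a_iv_i=0$ and $Q(v)=-j(j+1)g'(q)+2J^2\gamma-2J\rho$. Hence
$$q(q+1)Q(v)=J(2q+1)+\big[u+Jd'-u(q+1)\rho\big]+2Jq\big[J(q+1)\gamma-(q+1)\rho\big].$$
The first bracket is at least $0$ by (6), and the second is at least $-1$ by (7). So $q(q+1)Q(v)\ge J>0$, the final contradiction. ∎

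## 3. Light edges and loose Hamilton cycles

From now on, $(a,\delta)$ is one of the two pairs
$$a=(\tfrac12,\tfrac12,1,\dots,1),\ \ \delta=\lambda_{k,d};\qquad\text{or}\qquad a=(1-\tfrac1k,\dots,1-\tfrac1k),\ \ \delta=\mu_{k,d}.$$
Define $\Lambda$ by (1). In both cases $\sum a_j=k-1$, and $\Lambda$ is symmetric, concave and monotone. By Theorem 4 or (F),
$$\Pr\big(\Lambda(X_1,\dots,X_m,0,\dots,0)\ge k-1\big)\le\delta.\tag{8}$$

Let $H$ have $n$ vertices, with $n$ large, and relative $d$-degree at least $\delta+\varepsilon$. For a tuple $S$ of at most $k$ vertices, let $\deg^*(S)$ be the probability that $S$ together with $k-|S|$ independent uniform vertices forms an edge. Then $\deg^*(S)\ge\delta+\varepsilon/2$ whenever $S$ consists of at most $d$ distinct vertices.

Put $\gamma=\varepsilon/(2k)$, and let $G$ be the graph of pairs $xy$ with $\deg^*(x,y)\ge\gamma$. If $d\ge2$, then $G$ is complete. If $d=1$, then $\delta\ge1-e^{-1/2}>0.36$ and
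$$\deg^*(x)\le(|N_G(x)|/n)^{k-1}+(k-1)\gamma,$$
so $|N_G(x)|\ge0.6n$. In all cases,
$$|N_G(x)\cap N_G(z)|\ge n/5\quad\text{for all }x,z.\tag{9}$$

For $w:V(H)\to[0,\infty)$, let $\bar w$ be its mean. Let $\Lambda_w(e)$ be $\Lambda$ applied to the weights of the vertices of $e$.

**Lemma 5.** Let $D$ be a set of $d$ vertices of smallest weight, with ties broken arbitrarily. Then at least $\varepsilon n^m/(2\,m!)$ edges $e\supseteq D$ satisfy $\Lambda_w(e)\le(k-1)\bar w$.

**Proof.** Replace the weights on $D$ by their average $b$. This preserves $\bar w$. By symmetry and concavity, it does not decrease $\Lambda_w(e)$ for $e\supseteq D$. Now $b=\min w$. If $\bar w=b$, every edge qualifies.

Otherwise, take independent uniform vertices $v_1,\dots,v_m$ and put $X_i=(w(v_i)-b)/(\bar w-b)$. By (8), with probability at least $\varepsilon/2$ the set $e=D\cup\{v_1,\dots,v_m\}$ is an edge and $\Lambda(X_1,\dots,X_m,0,\dots,0)<k-1$. In that event,
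$$\Lambda_w(e)=(k-1)b+(\bar w-b)\Lambda(X_1,\dots,X_m,0,\dots,0)<(k-1)\bar w.\qquad∎$$

**Proof of Theorem 2.** Use the first pair $(a,\delta)$. By (9), $H$ is connected. By Lemma 5 and the minimax theorem, there is a random ordered edge $(v_1,\dots,v_k)$ with
$$\sum_ja_j\Pr(v_j=v)\le(k-1)/n\quad\text{for every vertex }v.$$
Summing over $v$ shows that equality holds throughout. The loose cycle with four edges maps homomorphically onto $(v_1,\dots,v_k)$ with multiplicities $4a_1,\dots,4a_k$. After scaling, this gives a perfect fractional loose cycle tiling. So (LS) gives $\delta^{\rm LHC}_{k,d}\le\lambda_{k,d}$.

For the lower bound, fix $j\le m$ and a set $A$ of $\lceil p_jn\rceil-1$ vertices. Take as edges all $k$-sets with at least $j$ vertices in $A$. The minimum relative $d$-degree tends to $\Pr(\mathrm{Bin}(m,p_j)\ge j)$. Suppose there is a loose Hamilton cycle. Let each vertex of $A$ share one unit equally among the cycle edges containing it. Each of the $n/(k-1)$ edges receives at least $a_1+\dots+a_j=(k-1)p_j$. This forces $|A|\ge p_jn$, a contradiction.

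Finally, the term $j=1$ in $\lambda_{k,d}$ is less than $(k-1)p_1=1/2$. For $j\ge2$, the variable $\mathrm{Bin}(k-1,p_j)$ has integer mean $j-1$. A binomial variable with integer mean exceeds its mean with probability less than $1/2$ [10]. Since $m\le k-1$, we get $\lambda_{k,d}<1/2$. ∎

## 4. Almost spanning trees

Root a loose tree $F$ at a vertex. The word *below* refers to the order in its rooted incidence tree. Every subtree has a highest vertex, its *top*. Each edge has a top and $k-1$ *lower* vertices. A *branch* is a subtree whose top lies in only one of its edges, called its *first edge*.

Let $\Delta^*(F)$ be the maximum, over vertices $x$, of the number of edges meeting an edge that contains $x$. We treat three settings together. A rooted loose tree $F$ with at most $n$ vertices is *$(c,n)$-admissible* if, respectively:

- **(A)** $d\ge2$, $F=T^{(k)}$ and $\Delta(F)\le cn$;
- **(B)** $d=1$, $F=T^{(k)}$, $\Delta(F)\le cn/\log n$ and $\Delta^*(F)\le cn$;
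- **(C)** $\Delta(F)\le n^c$.

In (A) and (B), the root is a vertex of $T$ and we use the first pair $(a,\delta)$. In (C) we use the second pair. For small $c$ and large $n$, trees in (C) also satisfy the two degree bounds of (B).

A *unit* is a branch with first edge $e$ and a chosen lower vertex $y\in e$, of the following form.

- In (A), all its other edges lie below $y$. Its *handle* is $\{e\}$, and its *entry vertex* is $y$.
- In (B) and (C), it has edges $e_1,\dots,e_t$ with top $y$, where $t\ge0$, and chosen lower vertices $z_i\in e_i$. Each remaining edge lies below some $z_i$. Its *handle* is $\{e,e_1,\dots,e_t\}$, and its *entry vertices* are $z_1,\dots,z_t$.

In (A) and (B), the chosen vertices belong to $T$. The edges outside the handle form the *body*. A single edge is a unit with empty body.

**Lemma 6.** Let $1/k,\beta\gg c\gg1/n$. The edges of a $(c,n)$-admissible tree can be partitioned into units of at most $\beta n$ edges each, with at most $\beta n$ handle edges in total.

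**Proof.** Repeatedly take a lowest vertex $x$ with at least $\beta n/k$ remaining edges below it, and remove these edges. They split into branches with top $x$, each with at most $1+(k-1)\beta n/k\le\beta n$ edges. When no such vertex remains, do the same at the root. The set $X$ of tops used has size at most $k/\beta+1$.

In (A) and (B), each of these branches is a unit. There are at most $|X|\Delta(F)$ or $|X|\Delta^*(F)$ handle edges, respectively, which suffices.

In (C), write $\Delta=\Delta(F)$ and process each branch $B$ as follows. Let $y$ be a lower vertex of its first edge with the most edges of $B$ below it. Let $e_1,\dots,e_t$ be all edges of $B$ with top $y$. In each $e_i$, choose a lower vertex $z_i$ with the most edges of $B$ below it. Remove the unit consisting of this handle and all edges of $B$ below the $z_i$.

This unit contains at least a $k^{-2}$ fraction of the edges of $B$. The rest of $B$ splits into at most $2k\Delta^2$ branches, which we process in the next round. Stop after $L$ rounds, where $L=L(k,\beta)$ satisfies $(1-k^{-2})^L\le\beta/2$. Make each remaining edge a unit by itself. The number of handle edges is at most
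$$\beta n/2+L|X|(2k\Delta^2)^L\le\beta n,$$
provided $c\le1/(3L)$ and $n$ is large. ∎

**Proposition 7.** Let $1/k,\varepsilon,\alpha\gg c\gg1/n$. Let $H$ have $n$ vertices and relative $d$-degree at least $\delta+\varepsilon$. Then every $(c,n)$-admissible tree $F$ with at most $(1-\alpha)n$ vertices embeds in $H$, with its root mapped to any prescribed vertex $v_0$.

**Proof.** Choose $1/k,\varepsilon,\alpha\gg\rho\gg\xi\gg1/M_0\gg\beta\gg c$, and apply Lemma 6.

*Reservoir.* Put each vertex other than $v_0$ into a set $R$ independently with probability $\rho$. By (9) and the bounded differences inequality, we can fix $R$ with $|R|\le2\rho n$ and two further properties. Every edge of $G$ has at least $\gamma(\rho n)^{k-2}/2$ ordered completions inside $R$ to an edge of $H$. Any two vertices have at least $\rho n/10$ common $G$-neighbours in $R$.

Only handles will use vertices of $R$, so at most $k\beta n$ of them are ever used. Thus the following hold at all times.

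- **(R1)** Every edge of $G$ extends to an edge of $H$ by $k-2$ unused vertices of $R$.
- **(R2)** Any two vertices have at least $\rho n/20$ unused common $G$-neighbours in $R$.

*Clusters.* Apply the weak regularity lemma to $H-R-v_0$. It gives disjoint clusters $V_1,\dots,V_M$ of equal size $s$, where $1/\xi\le M\le M_0$ and $Ms\ge(1-3\rho)n$. All but $\xi M^k$ of the $k$-tuples of distinct clusters are *$\xi$-regular*. This means that any subsets of size at least $\xi s$, one from each cluster, have crossing density within $\xi$ of that of the tuple.

Call a tuple *good* if it is $\xi$-regular with density at least $2\xi$. Let $V'=\bigcup V_i$. At most $4\xi n^k$ edges of $H[V']$ fail to cross a good tuple. Also, $H[V']$ has relative $d$-degree at least $\delta+\varepsilon/2$.

We claim that there is a random ordered good tuple $(i_1,\dots,i_k)$ with
$$\sum_ja_j\Pr(i_j=i)\le\frac{k-1}{(1-\rho)M}\quad\text{for every }i\in[M].\tag{10}$$
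By minimax, it suffices to show that, for each probability vector $w$ on $[M]$, some good tuple has $\Lambda_w$ at most the right-hand side.

Regard $w$ as a weighting of $V'$ with mean $\bar w=1/M$. Let $Z$ consist of the $\lfloor\rho|V'|\rfloor$ lightest vertices, and put $b=\max_Zw$ and $w'=\max(w,b)$. Since $(1-\rho)b\le\bar w$, we have
$$\overline{w'}\le\bar w+\rho b\le\bar w/(1-\rho).$$
Apply Lemma 5 to $H[V']$ and $w'$, with each $d$-subset of $Z$. Since $\xi\ll\rho,\varepsilon$, this gives more than $4\xi n^k$ edges with $\Lambda_w(e)\le\Lambda_{w'}(e)\le(k-1)\overline{w'}$. One of them crosses a good tuple, which proves the claim.

By averaging, we may assume that the distribution in (10) is invariant under all coordinate permutations that preserve $a$.

*Allocation.* In each unit, colour the entry vertices and the vertices of the body with colours $1,\dots,k$. Give entry vertices colour $1$, and make every body edge contain all $k$ colours. In (A) and (B), give the vertices of $T$ colours $1$ and $2$. Independently for each unit, sample a tuple as in (10) and allocate colour $j$ to $V_{i_j}$.

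A body with $\ell$ edges has $(k-1)\ell$ lower vertices. In (A) and (B), exactly $\ell$ of them have colour in $\{1,2\}$, and exactly $\ell$ have each other colour. By the invariance, in all three settings the expected number allocated to $V_i$ is $\ell\sum_ja_j\Pr(i_j=i)$.

The total over all bodies therefore has expectation at most
$$\frac{(1-\alpha)n}{(1-\rho)M}\le(1-\alpha/2)s$$
and variance at most $k^2\beta n^2$. There are at most $\beta n$ entry vertices. By Chebyshev's inequality, we can fix an allocation in which each cluster receives at most $(1-\alpha/4)s$ vertices in all.

*Embedding.* Map the root to $v_0$, and embed the units in order of the depth of their tops. When a unit is reached, only its top has been embedded, say at $x$.

Each cluster of its tuple has at least $\alpha s/4$ unused vertices. By regularity, these vertices span at least $2k\sigma s^k$ crossing edges, where $\sigma=\xi(\alpha/4)^k/(2k)$. Repeatedly delete vertices of degree less than $\sigma s^{k-1}$. This leaves a $k$-partite $k$-graph $H'$ on unused vertices, with at least $k\sigma s^k$ edges and minimum degree at least $\sigma s^{k-1}$. Its first part $W$ has size at least $\sigma s$.

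In (A), map $y$ to any vertex of $W$; recall that $G$ is complete. In (B) and (C), (R2) and averaging give an unused vertex of $R\cap N_G(x)$ with at least $|W|/40\ge\beta n$ $G$-neighbours in $W$. Map $y$ to this vertex, and map the $z_i$ to distinct such neighbours. In every setting, complete the handle using (R1).

Now embed the body greedily in $H'$, from the top down and respecting the colours. At most $k\beta n$ vertices of $H'$ are used. They block at most $k\beta ns^{k-2}<\sigma s^{k-1}$ edges at any given vertex, so the next edge can always be embedded. ∎

## 5. Absorption

Let $H$ now have relative $d$-degree at least $1/2+\varepsilon$. Define $\gamma$ and $G$ as in Section 3, so that (9) holds.

Call a tuple $S$ of length $i\in[k]$ *rich* if $\deg^*(S)\ge2^{-i}$. Every single vertex is rich, and every rich $k$-tuple is an edge. If $S$ is rich of length less than $k$, then by averaging the set
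$$W(S)=\{v:(S,v)\text{ is rich}\}$$
has size at least $2^{-k}n$.

Call an edge $f$ of a rooted loose tree *flexible* if it has a lower vertex of degree one, and fix such a vertex $v_f$. Given an embedding $\phi$, call $f$ *$(u,S)$-useful* if
$$\phi(v_f)\in W(S)\quad\text{and}\quad\phi(f\setminus\{v_f\})\cup\{u\}\in E(H).$$

**Lemma 8.** Let $1/k,\varepsilon\gg\nu\gg c\gg1/n$. Let $F_0$ be $(c,n)$-admissible with between $\nu n$ and $2k\nu n$ edges. Then $F_0$ has an embedding $\phi$ in $H$ such that, for every $u$ outside its image and every rich $S$ of length less than $k$, at least $\nu^2n$ flexible edges are $(u,S)$-useful.

**Proof.** Put $\theta=\varepsilon2^{-k-1}$. For a pair $(u,S)$, consider the tuples $(x,v,z_1,\dots,z_{k-2})$ such that $v\in W(S)$ and both $xvz_1\dots z_{k-2}$ and $xuz_1\dots z_{k-2}$ are edges. Let $P(u,S)$ be the set of vertices $x$ that begin at least $\theta n^{k-1}$ such tuples.

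Since $\deg^*(u)+\deg^*(v)\ge1+\varepsilon$, there are at least $2\theta n^k$ tuples in all. Hence $|P(u,S)|\ge\theta n$. If $d\ge2$, the same count with $\deg^*(x,u)+\deg^*(x,v)$ shows that $P(u,S)$ contains every $x\ne u$.

Each inflexible edge has at least two edges immediately below it, so at least half the edges of $F_0$ are flexible. In (A), let $\mathcal A$ be the set of flexible edges. In (B) and (C), omit those that meet an edge containing the root. Then $N:=|\mathcal A|\ge\nu n/3$.

Let $p(f)$ be the top of $f$. In (B) and (C), for $f\in\mathcal A$, let $q(f)$ be the top of the edge in which $p(f)$ is a lower vertex. In these settings neither $p(f)$ nor $q(f)$ is the root.

*The random embedding.* Map the root anywhere, and embed the edges in a fixed top-down order. If the top of the current edge is mapped to $x$, map its lower vertices to a uniformly random ordered tuple of unused vertices that completes $x$ to an edge.

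Put $\sigma=2k^3\nu$. Used vertices exclude at most $\sigma n^{k-1}$ tuples, so the process never gets stuck. Given the past, any set $\mathcal S$ of tuples completing $x$ is hit with probability at least $|\mathcal S|/n^{k-1}-\sigma$. In particular, for a lower vertex $y$ and a set $Y$,
$$\Pr(\phi(y)\in Y\mid\text{past})\ge\gamma|N_G(x)\cap Y|/n-\sigma.\tag{11}$$

We use Azuma's inequality in the following form. Suppose each $f\in\mathcal A$ has an event that is decided at a fixed step, with at most $b$ events decided at any one step. Let $\pi_f$ be its probability conditional on the earlier steps. Then
$$\Pr\Big(\text{fewer than }\sum_f\pi_f-\sigma N\text{ of the events occur}\Big)\le e^{-\sigma^2N/(2b)}.\tag{12}$$

*Positions of the tops.* We claim that, with probability at least $2/3$,
$$|\{f\in\mathcal A:\phi(p(f))\in P(u,S)\}|\ge\gamma^2\theta N/13\tag{13}$$
for all $(u,S)$ with $u$ outside the image. In (A) this is automatic, so consider (B) and (C).

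Fix a vertex $z$, and apply (12) to the events $\phi(q(f))\in N_G(z)$. Here $b\le k\Delta^*(F_0)\le kcn$, and $\pi_f\ge\gamma/5-\sigma$ by (9) and (11). As $c$ is small, at least $\gamma N/6$ of these events occur with probability at least $1-\theta/8$. By Markov's inequality, with probability at least $3/4$ this holds for all but $\theta n/2$ vertices $z$. In that case, for every $(u,S)$,
$$\sum_{f\in\mathcal A}|N_G(\phi(q(f)))\cap P(u,S)|\ge\frac{\theta n}2\cdot\frac{\gamma N}6.\tag{14}$$

Next apply (12) to the events $\phi(p(f))\in P(u,S)$. Now $b\le k\Delta(F_0)\le kcn/\log n$, so the failure probability is at most $n^{-2k}$. There are at most $kn^k$ pairs $(u,S)$, so with high probability none fails. By (11) and (14), the left side of (13) is then at least $(\gamma^2\theta/12-2\sigma)N$. This proves the claim.

*Useful edges.* Finally, apply (12) with $b=1$ to the events that $f$ is $(u,S)$-useful. Here $\pi_f\ge\theta-\sigma$ whenever $\phi(p(f))\in P(u,S)$. By a union bound and (13), with positive probability every required pair has at least
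$$(\gamma^2\theta^2/13-2\sigma)N\ge\nu^2n$$
useful edges. ∎

**Proof of Theorems 1 and 3.** Since $\lambda_{k,d}<1/2$, in each setting $H$ has relative $d$-degree at least $\max\{1/2,\delta\}+\varepsilon$. Choose $1/k,\varepsilon\gg\nu\gg\alpha\gg c\gg1/n$. Let $F$ be the loose tree to be embedded, rooted at a vertex of $T$ in (A) and (B). It is $(c,n)$-admissible; in (B), the condition on balls gives $\Delta^*(F)\le cn$.

Take a lowest vertex $r$ with at least $\nu n$ edges below it. A union of some maximal branches with top $r$ gives a subtree $F_0$ with between $\nu n$ and $2k\nu n$ edges. The other edges form a tree $F'$ that meets $F_0$ only in $r$. Re-root at $r$, which belongs to $T$ in (A) and (B). For each flexible edge $f$ of $F_0$, the vertex $v_f$ has degree one in all of $F$.

Embed $F_0$ by Lemma 8. Delete its image, except the image of $r$, from $H$. The remaining $k$-graph has $n'=|V(F')|\ge n/2$ vertices and relative $d$-degree at least $\delta+\varepsilon/2$. Remove $\lceil\alpha n\rceil$ edges from $F'$, each time taking a lowest one. The resulting tree is $(2c,n')$-admissible and has at most $(1-\alpha)n'$ vertices. Embed it by Proposition 7, keeping the image of $r$.

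We now add the missing edges from the top down. Suppose the next edge has its top mapped to $x$. Take distinct unused vertices $u_1,\dots,u_{k-1}$. For $i=1,\dots,k-1$ in turn, choose a flexible edge $f_i$ of $F_0$ that has never been chosen before and is $(u_i,(x,v_1,\dots,v_{i-1}))$-useful. Let $v_i$ be the image of $v_{f_i}$, so that $(x,v_1,\dots,v_i)$ is rich. These choices are possible because fewer than $k\lceil\alpha n\rceil<\nu^2n$ edges are ever chosen, and unchosen edges keep their original images.

The tuple $(x,v_1,\dots,v_{k-1})$ is rich, so it is an edge. Move each $v_{f_i}$ to $u_i$, and map the lower vertices of the new edge to $v_1,\dots,v_{k-1}$. The result is an embedding with one more edge, and its image has gained exactly $u_1,\dots,u_{k-1}$. Repeating this embeds $F$. ∎

## 6. Sharpness and remarks

**Minimum degree.** The constant $1/2$ is necessary in Theorems 1 and 3 by [1, Theorem 3.3]. The constant $\mu_{k,d}$ is necessary in Theorem 3 because bounded-degree loose trees can contain perfect matchings [5]. The $k$-graph of all $k$-sets meeting a fixed set of $n/k-1$ vertices has no perfect matching.

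**Maximum degree.** The order $n$ in Theorem 1(A) is trivially optimal. For (B) we adapt an example of Komlós, Sárközy and Szemerédi [16]. Let $H$ consist of the $k$-cliques of $G(n,p)$, where $p<1$ is a constant close to $1$. With high probability $H$ has relative $1$-degree close to $1$, while $G(n,p)$ has no dominating set of size $c_0\log n$, for some $c_0=c_0(p)>0$.

Let $T$ be a path on $\lfloor c_0\log n\rfloor$ vertices with leaves attached as evenly as possible. Its maximum degree and its balls of radius two have size $O(n/\log n)$. In a spanning copy of $T^{(k)}$, the vertices of the path would dominate $G(n,p)$, so there is no such copy.

We do not know whether the condition on balls in (B) can be dropped. We have not optimised the bound $n^c$ in Theorem 3.

**Trees with a vertex of even degree.** In [1, §12.3] it is predicted that $\max\{1/3,\delta^{\rm LHC}_{k,d}\}$ is the threshold for bounded-degree trees with a vertex of even degree. This fails for $(k,d)=(3,1)$, where the predicted value is $7/16$.

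Take a set $A$ with $|A|=n/3+O(1)$ and $|A|\not\equiv(n-1)/2\pmod3$. Let $H$ consist of the triples with exactly one vertex in $A$. Its minimum relative $1$-degree tends to $4/9>7/16$. If all degrees of $T$ are $1$ or $4$, a spanning copy of $T^{(3)}$ would give
$$(n-1)/2=\sum_{v\in A}\deg_{T^{(3)}}(v)\equiv|A|\pmod3,$$
which is impossible.
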